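\documentclass[oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm,booktabs,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\hy}{\hat{y}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcC}{\mathcal{C}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Newt}{Newt}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Gr\"obner Cones for Cluster Algebras via Newton Polytopes}
\author{Claude}
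\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilten and So proved that, in a cluster algebra $\mcA$ of finite cluster type, the compatibility degrees with a fixed cluster variable form an element of the Gr\"obner cone $\mcC_\mcA$. We extend this to all skew-symmetrizable cluster algebras of geometric type, and to a larger family of weights obtained by integrating support functions of Newton polytopes of $F$-polynomials. In particular, the mean width of these polytopes is a circular weight. In finite cluster type we show that our weights exhaust $\mcC_\mcA$. This gives explicit formulas for the lineality space and all rays of $\mcC_\mcA$, in every finite type and for every choice of frozen variables, with no hypothesis on the rank.
\end{abstract}
\maketitle

\section{Introduction}
Label the Pl\"ucker coordinates of the Grassmannian $G(2,n)$ by the edges and diagonals of an $n$-gon. Fix a diagonal, give weight one to the diagonals crossing it, and give weight zero to everything else. In each three-term Pl\"ucker relation, the product of the two crossing diagonals then has maximal weight. Adding these weights over all diagonals produces a \emph{circular} weight: the initial ideal of the Pl\"ucker ideal is generated by the crossing products.

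The coordinate ring of $G(2,n)$ is a cluster algebra of type $A_{n-3}$. That of $G(3,8)$ has type $E_8$, and that of $G(3,9)$ has infinitely many cluster variables. Can one write down circular weights for every cluster algebra? When there are finitely many cluster variables, can one write down all of them? We answer both questions affirmatively.

Let $\mcA$ be a cluster algebra, let $I_\mcA$ be the ideal of relations among its cluster and frozen variables, and let $I_\mcA^\times$ be the ideal generated by products of incompatible cluster variables. We call a weight $\omega$ circular if $\In_\omega(I_\mcA)\subseteq I_\mcA^\times$. The \emph{Gr\"obner cone} $\mcC_\mcA$ is the closure of the set of circular weights. In finite cluster type the inclusion is automatically an equality, and $\mcC_\mcA$ is the cone for which Ilten, N\'ajera Ch\'avez, and Treffinger found defining inequalities \cite[Corollary 5.3.2]{INT}.

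The main theorem of Ilten and So \cite[Theorem 4.1.1]{IS} states that in finite cluster type, the compatibility degrees with any one cluster variable form an element of $\mcC_\mcA$. They prove it with polygon models in the classical types and by computer in the exceptional types, and they ask about a uniform proof. They also find the rays of $\mcC_\mcA$ in the classical types, for one special choice of frozen variables and without frozen variables, and in type $F_4$ without frozen variables.

To state our results, let $\tB$ be the $m\times n$ extended exchange matrix of a seed. Each cluster variable $v$ has an extended $g$-vector $\tg_v\in\ZZ^m$ and an $F$-polynomial $F_v$. We write $r\mapsto F_v[r]$ for the support function of the Newton polytope of $F_v$.
\begin{enumerate}
\item\label{res:1} Let $\mcA$ be of finite or infinite cluster type. If $\mu$ is a finite, compactly supported measure on $\RR^n$ and $\tB^T\eta=\int r\,d\mu$, then the weight
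\[
v\longmapsto \langle\eta,\tg_v\rangle+\int F_v[r]\,d\mu(r)
\]
lies in $\mcC_\mcA$ (Theorem \ref{thm:main}). Taking $\mu$ to be two opposite point masses gives the theorem of Ilten and So without the finite type hypothesis (Corollary \ref{cor:compat}).
\item\label{res:2} For every $\mcA$, the mean width of the Newton polytope of $F_v$ is a circular weight (Corollary \ref{cor:width}).
\item\label{res:3} In finite cluster type, with arbitrary frozen variables, every element of $\mcC_\mcA$ has the form in \eqref{res:1}. We give formulas for the lineality space and for every ray. The rays are indexed by the positive circuits of an explicit configuration of linear forms on $\ker\tB$ (Theorem \ref{thm:finite}).
\item\label{res:4} For indecomposable finite types we list and count the rays (Theorem \ref{thm:list}). For example, in type $E_7$ there are $70$ rays if $\mcA$ has full rank, and $265$ otherwise. Modulo lineality space, $\mcC_\mcA$ is simplicial exactly when $\mcA$ has full rank or type $A_1$ (Corollary \ref{cor:simplicial}).
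\end{enumerate}

\noindent The proofs of \eqref{res:1}, \eqref{res:2}, and \eqref{res:3} are independent of type. They rest on the positivity of theta functions \cite{GHKK} and on the Coxeter element description of primitive exchange relations \cite{YZ}. No computer calculation is used. In infinite type we do not determine all of $\mcC_\mcA$, and we do not claim that it is convex.

The closest earlier work besides \cite{IS} concerns finite type and \emph{full rank}. There $\mcC_\mcA$ is known to be simplicial modulo lineality space \cite{INT}, and Bossinger \cite{Bos} gives a method for finding its rays from $g$-vectors. The inequalities defining $\mcC_\mcA$ correspond to the $u$-variables of Arkani-Hamed, He, and Lam \cite{AHL}. Gekhtman, Greenberg, and Soskin \cite{GGS} show, again in full rank, that these generate the cone of bounded ratios. The full rank case of \eqref{res:3} should be regarded as an explicit form of these results. To our knowledge, \eqref{res:1} and \eqref{res:2} are new in infinite type, and the rays were not known outside full rank except in the cases treated in \cite{IS}.

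Several of our tools are borrowed. Support functions of $F$-polynomials are the tropical $F$-polynomials of Fei \cite{Fei}, and their values at $g$-vectors appear in Cao's $F$-invariant \cite{Cao}. Extracting the Laurent coefficient of a cluster monomial is the device used to prove linear independence of cluster monomials in \cite{CKLP,GHKK}. Proposition \ref{prop:dual} is a dual form of the description of Newton polytopes by mesh relations in \cite{BCDMTY,AHL}; we prove the version we need directly.

Background is collected in \S\ref{sec:prelim}. We prove \eqref{res:1} and \eqref{res:2} in \S\ref{sec:weights}, and \eqref{res:3} in \S\ref{sec:finite}. Finally, \S\ref{sec:types} deduces \eqref{res:4} from \eqref{res:3}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Cluster Basics}\label{sec:cluster}
We use the conventions of \cite[\S2.1]{IS} and work over a field $\KK$ of characteristic zero. Fix an initial seed with extended cluster $(x_1,\ldots,x_m)$ and $m\times n$ extended exchange matrix $\tB=(b_{ij})$, whose top square block $B$ is skew-symmetrizable. The cluster algebra $\mcA$ is generated by the set $\mcV$ of cluster variables and the set $\mcW=\{x_{n+1},\ldots,x_m\}$ of frozen variables, which are not inverted. It has \emph{full rank} if $\ker\tB=0$. Put
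\[
\KK[\bz]=\KK[z_v\mid v\in\mcV\cup\mcW],
\]
and let $I_\mcA$ be the kernel of the map $\KK[\bz]\to\mcA$ sending $z_v$ to $v$. We write $\bar u$ for the image of a monomial $u$.

Let $\mcA^\bullet$ be the cluster algebra with the same $B$ and with principal coefficients $y_1,\ldots,y_n$. Performing the same mutations in $\mcA$ and $\mcA^\bullet$ matches their seeds and gives a bijection $v\mapsto X_v$ between their cluster variables; see \cite{CL} and \cite[\S2]{FG}. Set
\[
\hy^\bullet_j=y_j\prod_{i\leq n}x_i^{b_{ij}},\qquad \hy_j=\prod_{i\leq m}x_i^{b_{ij}}.
\]
By \cite[\S6]{FZ4}, there are $g_v\in\ZZ^n$, $\tg_v\in\ZZ^m$, and a polynomial $F_v(y_1,\ldots,y_n)$ with
\begin{equation}\label{eq:sep}
X_v=x^{g_v}F_v(\hy^\bullet),\qquad v=x^{\tg_v}F_v(\hy).
\end{equation}
The polynomial $F_v$ has non-negative integer coefficients and constant term $1$ \cite{GHKK}. Let $\Newt(F)$ denote the Newton polytope of $F$, and put
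\[
F[r]=\max\{\langle r,e\rangle\mid e\in\Newt(F)\},\qquad r\in\RR^n.
\]
On polynomials with non-negative coefficients, $F\mapsto F[r]$ turns products into sums and sums into maxima. The first $n$ coordinates of $\tg_v$ are those of $g_v$. For $i>n$, its $i$th coordinate is $F_v[-b_i]$, where $b_i$ is the $i$th row of $\tB$.

For a frozen variable $v=x_i$, set $X_v=F_v=1$, $g_v=0$, and $\tg_v=e_i$. We extend $X$ and $F$ multiplicatively, and $g$ and $\tg$ additively, to monomials $u\in\KK[\bz]$. Let $\sigma$ be the homomorphism of Laurent polynomial rings that fixes $x_1,\ldots,x_n$ and sends $y_j$ to $\prod_{i>n}x_i^{b_{ij}}$. Then $\sigma(\hy_j^\bullet)=\hy_j$, so
\begin{equation}\label{eq:spec}
\bar u=f_u\,\sigma(X_u),
\end{equation}
where $f_u=x^{\tg_u}/x^{g_u}$ is a Laurent monomial in $\mcW$.

Cluster variables are \emph{compatible} if they lie in a common cluster. Following Fu and Gyoda, the \emph{compatibility degree} $(v\|v')$ is the degree of $F_{v'}$ in $y_i$, computed from an initial seed with $x_i=v$. It is zero if $v'$ is frozen.

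\begin{theorem}[\cite{FG,CL}]\label{thm:compatfacts}
The number $(v\|v')$ does not depend on the seed chosen, and in finite cluster type it is the compatibility degree of Fomin and Zelevinsky. For $v,v'\in\mcV$, it vanishes if and only if $v$ and $v'$ are compatible. Every set of pairwise compatible cluster variables lies in a cluster.
\end{theorem}

\begin{lemma}\label{lem:unit}
Let $v\in\mcV$. If $X_v$ is a scalar multiple of a Laurent monomial in the extended cluster of a seed $\Sigma$ of $\mcA^\bullet$, then $v$ belongs to $\Sigma$.
\end{lemma}
\begin{proof}
Apply the second formula of \eqref{eq:sep} to $\mcA^\bullet$, with $\Sigma$ as initial seed. Full rank is preserved by mutation, so the $\hy_j$ of $\Sigma$ are algebraically independent Laurent monomials. Hence the $F$-polynomial of $v$ with respect to $\Sigma$ has only one term, and it equals $1$. By Theorem \ref{thm:compatfacts}, $v$ and the $n$ cluster variables of $\Sigma$ lie in a single cluster. So $v$ is one of them.
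\end{proof}

We need the following properties of the theta functions of $\mcA^\bullet$ that are Laurent polynomials.

\begin{theorem}[{\cite[Theorem 0.3 and proof of Theorem 7.20]{GHKK}}]\label{thm:theta}
There is a subset $\Theta$ of the fraction field of $\mcA^\bullet$, containing $1$ and all $X_v$, with the following properties.
\begin{enumerate}
\item\label{th:1} In every extended cluster of $\mcA^\bullet$, each $\theta\in\Theta$ is a Laurent polynomial with non-negative integer coefficients.
\item\label{th:2} A product of elements of $\Theta$ is a finite sum of elements of $\Theta$, with repetitions allowed.
\item\label{th:3} If one of the expansions in \eqref{th:1} contains a Laurent monomial in which no cluster variable has negative exponent, then $\theta$ equals that monomial.
\end{enumerate}
\end{theorem}
\noindent Property \eqref{th:3} holds because a broken line that ends in the positive chamber, with final exponent in that chamber, cannot have bent.

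\subsection{The Gr\"obner Cone}
A monomial of $\KK[\bz]$ is a \emph{cluster monomial} if its variables lie in one extended cluster. The remaining monomials span an ideal $I_\mcA^\times$. By Theorem \ref{thm:compatfacts}, it is generated by the products $z_vz_{v'}$ with $v,v'$ incompatible.

A weight $\omega\in\RR^{\mcV\cup\mcW}$ extends additively to monomials. The initial form $\In_\omega(f)$ is the sum of the terms of $f$ of largest weight, and $\In_\omega(I_\mcA)$ is generated by the initial forms of the elements of $I_\mcA$.

\begin{definition}
A weight $\omega$ is \emph{circular} if $\In_\omega(I_\mcA)\subseteq I_\mcA^\times$. The \emph{Gr\"obner cone} $\mcC_\mcA$ is the closure of the set of circular weights in the product topology.
\end{definition}

In infinite type the cluster monomials need not span $\mcA$, which is why we ask only for an inclusion. In finite type we recover the cone of \cite{INT,IS}:

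\begin{lemma}
If $\mcA$ has finite cluster type and $\omega$ is circular, then $\In_\omega(I_\mcA)=I_\mcA^\times$.
\end{lemma}
\begin{proof}
In finite type the cluster monomials give a basis of $\mcA$ \cite[\S4]{INT}. So for each monomial $u\in I^\times_\mcA$ there is a linear combination $f$ of cluster monomials with $u-f\in I_\mcA$. The initial form of $u-f$ contains no cluster monomial, so it is $u$.
\end{proof}

Both terms on the right of an exchange relation $vv'=U+Q$ are cluster monomials. A circular weight must therefore make $z_vz_{v'}$ strictly heavier than both. Passing to the closure gives
\begin{equation}\label{eq:necessary}
\omega(v)+\omega(v')\geq\omega(U)\qquad\text{for all }\omega\in\mcC_\mcA.
\end{equation}

\subsection{Root Systems and Primitive Relations}\label{sec:root}
Suppose that $\mcA$ has finite cluster type. By \cite{FZ2} we may choose the initial seed as follows. There is a Cartan matrix $(a_{ij})$ of finite type with $b_{ij}=-a_{ij}$ for $i<j$ and $b_{ij}=a_{ij}$ for $i>j$. Moreover, $\{1,\ldots,n\}$ is the disjoint union of an initial segment $I_+$ and a final segment $I_-$, neither of which contains an edge of the Dynkin diagram.

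Let $\alpha_i$, $\varpi_i$, and $s_i$ be the simple roots, fundamental weights, and simple reflections, so that
\[
\alpha_j=\sum_i a_{ij}\varpi_i,\qquad s_i\varpi_j=\varpi_j-\delta_{ij}\alpha_i.
\]
Let $\varpi_i^\vee$ be the basis dual to the $\alpha_i$, with the contragredient action of the Weyl group. We read exponents of $y$ and elements of $\ker\tB$ in the basis $\alpha_i$. We read the vectors $r$ and $\tB^T\eta$ in the basis $\varpi_i^\vee$, and the vectors $g_v$ in the basis $\varpi_i$. Let $c=s_1\cdots s_n$, and let $w_\circ$ be the longest element.

\begin{theorem}[{\cite[Proposition 1.3 and Theorems 1.4, 1.5, 1.10]{YZ}}]\label{thm:YZ}
For each $k$, there is a least positive integer $h(k)$ with $c^{h(k)}\varpi_k=w_\circ\varpi_k$. The cluster variables can be labeled bijectively as $x(k,\ell)$, for $1\leq k\leq n$ and $0\leq\ell\leq h(k)$, so that $x(k,\ell)$ has $g$-vector $c^\ell\varpi_k$. Write $X_\lambda$ for the cluster variable of $\mcA^\bullet$ with $g$-vector $\lambda$. The primitive exchange relations of $\mcA^\bullet$ are
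\begin{align}
X_{c^\ell\varpi_k}X_{c^{\ell+1}\varpi_k}&=\prod_{j<k}X_{c^{\ell+1}\varpi_j}^{-a_{jk}}\prod_{j>k}X_{c^{\ell}\varpi_j}^{-a_{jk}}+y^{c^\ell\varpi_k-c^{\ell+1}\varpi_k},\label{eq:P1}\\
X_{-\varpi_k}X_{\varpi_k}&=y_k\prod_{j<k}X_{\varpi_j}^{-a_{jk}}\prod_{j>k}X_{-\varpi_j}^{-a_{jk}}+1,\label{eq:P2}
\end{align}
where $0\leq\ell<h(k)$ and factors with exponent zero are omitted.
\end{theorem}

We also use the following facts from \cite[\S2]{YZ}. Suppose that $B$ is indecomposable, with Coxeter number $h$. The first $N=nh/2$ terms of the periodic sequence $1,\ldots,n,1,\ldots,n,\ldots$ form a reduced word for $w_\circ$, in which $k$ occurs $h(k)$ times. Except in type $A_n$ with $n$ even, $h$ is even and $h(k)=h/2$.

For $v=x(k,\ell)$ put
\[
\rho_v=c^\ell\varpi_k^\vee,\qquad\text{and, if }\ell\geq1,\qquad\beta_v=c^{\ell-1}\varpi_k-c^\ell\varpi_k.
\]
The $\beta_v$ are positive roots. We call $v$ \emph{final} if $g_v=-\varpi_k$ for some $k$; in that case we set $Tv=x_k$. The reduced word shows that $c^{h(j)}\varpi_j^\vee=w_\circ\varpi_j^\vee$ for all $j$, so such a $v$ has $\rho_v=-\varpi_k^\vee$. For non-final $v=x(k,\ell)$ we set $Tv=x(k,\ell+1)$. Thus $T$ is a permutation of $\mcV$, and \eqref{eq:P1} and \eqref{eq:P2} provide one relation for $X_vX_{Tv}$ for each $v\in\mcV$.

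Apply $\sigma$ to this relation and multiply by $f_vf_{Tv}$. We obtain
\[
v\cdot Tv=U_v+Q_v,
\]
where $U_v$ comes from the first term on the right. Since an extended cluster is algebraically independent, this is, term by term, the corresponding exchange relation of $\mcA$. Define the linear form
\[
d_v(\omega)=\omega(v)+\omega(Tv)-\omega(U_v).
\]
For a component of type $A_1$, the two cluster variables give the same relation with its two terms interchanged, so this type needs no separate treatment.

The relations of $\mcA^\bullet$ are homogeneous for the grading $\deg x_i=e_i$, $\deg y_j=-Be_j$, in which $X_u$ has degree $g_u$. Hence $U_v$ equals $x^{\tg_v+\tg_{Tv}}F_{U_v}(\hy)$ in case \eqref{eq:P1}, and $x^{\tg_v+\tg_{Tv}}\hy_kF_{U_v}(\hy)$ in case \eqref{eq:P2}. Therefore
\begin{equation}\label{eq:gmesh}
\tg_v+\tg_{Tv}-\tg_{U_v}=\begin{cases}0&\text{if $v$ is not final,}\\-\tB e_k&\text{if }g_v=-\varpi_k.\end{cases}
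\end{equation}

\section{Circular Weights from Newton Polytopes}\label{sec:weights}
\subsection{General Approach}
In this section $\mcA$ and its initial seed are arbitrary. For $\eta\in\RR^m$, let $L_\eta$ be the weight $v\mapsto\langle\eta,\tg_v\rangle$.

\begin{theorem}\label{thm:main}
Let $\mu$ be a finite, compactly supported Borel measure on $\RR^n$. Let $\eta\in\RR^m$ satisfy $\tB^T\eta=\int r\,d\mu(r)$. Then the weight
\[
\omega_{\mu,\eta}(v)=L_\eta(v)+\int F_v[r]\,d\mu(r),\qquad v\in\mcV\cup\mcW,
\]
belongs to $\mcC_\mcA$. If the support of $\mu$ contains the unit sphere, then $\omega_{\mu,\eta}$ is circular.
\end{theorem}

The theorem follows from a strict containment of Newton polytopes.

\begin{proposition}\label{prop:contain}
Let $u\neq u'$ be monomials of $\KK[\bz]$, with $u'$ a cluster monomial in a seed $\Sigma$. Suppose that $\overline{u'}$ occurs in the Laurent expansion of $\bar u$ in $\Sigma$. Then there is $\nu\in\ZZ^n$ such that
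\[
\tg_{u'}=\tg_u+\tB\nu\qquad\text{and}\qquad \nu+\Newt(F_{u'})\subsetneq\Newt(F_u).
\]
\end{proposition}
\noindent We postpone its proof to \S\ref{sec:proofcontain}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\omega=\omega_{\mu,\eta}$. Assume first that the support of $\mu$ contains the unit sphere. For $u,u',\nu$ as in Proposition \ref{prop:contain}, the hypothesis on $\eta$ gives
\[
\omega(u)-\omega(u')=\int\bigl(F_u[r]-\langle r,\nu\rangle-F_{u'}[r]\bigr)\,d\mu(r).
\]
The integrand is the difference of the support functions of two strictly nested polytopes. It is therefore continuous, non-negative, and positive somewhere on the unit sphere. Hence $\omega(u)>\omega(u')$.

Now let $f=\sum_u\kappa_uu\in I_\mcA$, and suppose that a cluster monomial $u'$ occurs in $\In_\omega(f)$. Expand the identity $\sum_u\kappa_u\bar u=0$ in a seed containing the variables of $u'$. The term $\kappa_{u'}\overline{u'}$ must cancel. So $\overline{u'}$ occurs in the expansion of $\bar u$ for some $u\neq u'$ with $\kappa_u\neq0$. Then $\omega(u)>\omega(u')$, contradicting the choice of $u'$. Thus $\omega$ is circular.

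For general $\mu$, let $\mu_0$ be the uniform probability measure on the unit sphere. Since $\int r\,d\mu_0=0$, the first case shows that
\[
\omega_{\mu+\epsilon\mu_0,\eta}=\omega_{\mu,\eta}+\epsilon\,\omega_{\mu_0,0}
\]
is circular for every $\epsilon>0$. Letting $\epsilon\to0$ gives $\omega_{\mu,\eta}\in\mcC_\mcA$.
\end{proof}

\begin{corollary}\label{cor:compat}
For any cluster algebra $\mcA$ and any $v\in\mcV$, the weight $v'\mapsto(v\|v')$ belongs to $\mcC_\mcA$.
\end{corollary}
\begin{proof}
The cone $\mcC_\mcA$ does not depend on the initial seed, so we may assume $v=x_i$. Take $\mu=\delta_{e_i}+\delta_{-e_i}$ and $\eta=0$. We have $F_{v'}[e_i]=(v\|v')$. Also $F_{v'}[-e_i]=0$, because $F_{v'}$ is a polynomial with constant term $1$.
\end{proof}

\begin{corollary}\label{cor:width}
For any cluster algebra and any initial seed, the weight sending $v$ to the mean width of $\Newt(F_v)$ is circular.
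\end{corollary}
\begin{proof}
This weight is $\omega_{2\mu_0,0}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:contain}}\label{sec:proofcontain}
\begin{proof}
By Theorem \ref{thm:theta}\eqref{th:2}, we may write $X_u=\theta_1+\cdots+\theta_s$ with $\theta_i\in\Theta$. Expand each $\theta_i$ in the seed of $\mcA^\bullet$ corresponding to $\Sigma$. By \eqref{eq:spec}, the map $f_u\sigma$ sends each term to a term in the extended cluster of $\Sigma$, without changing the exponents of the cluster variables. Since $\overline{u'}$ occurs in $\bar u=f_u\sigma(X_u)$, some $\theta=\theta_i$ contains a Laurent monomial $y^\nu X_{u'}$ with
\[
f_u\,\sigma(y^\nu X_{u'})=\overline{u'}.
\]
By Theorem \ref{thm:theta}\eqref{th:3}, we have $\theta=y^\nu X_{u'}$.

By Theorem \ref{thm:theta}\eqref{th:1}, $X_u-\theta$ has non-negative coefficients in the initial extended cluster. Setting $x_1=\cdots=x_n=1$ shows that $F_u-y^\nu F_{u'}$ has non-negative coefficients. Thus
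\[
\nu+\Newt(F_{u'})\subseteq\Newt(F_u).
\]
The term $y^\nu x^{g_{u'}}$ of $\theta$ also occurs in $X_u=x^{g_u}F_u(\hy^\bullet)$, so it equals $x^{g_u}(\hy^\bullet)^\nu$. It follows that
\begin{equation}\label{eq:theta}
\theta=x^{g_u}(\hy^\bullet)^\nu F_{u'}(\hy^\bullet).
\end{equation}
Applying $f_u\sigma$ gives $\overline{u'}=x^{\tg_u+\tB\nu}F_{u'}(\hy)$. Comparing with \eqref{eq:sep}, we get $\tg_{u'}=\tg_u+\tB\nu$.

It remains to show that the inclusion is strict. Suppose that the two polytopes are equal. At positive real points, each monomial of $F_u$ is then a weighted geometric mean of monomials of $y^\nu F_{u'}$, so it is at most $y^\nu F_{u'}$. By \eqref{eq:theta}, the function $X_u/\theta$ is bounded on the positive orthant of the initial extended cluster of $\mcA^\bullet$. Mutation is a bijection between positive orthants, so $X_u/\theta$ is also bounded on the positive orthant of $\Sigma$.

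In the coordinates of $\Sigma$, the element $\theta$ is a Laurent monomial. So $X_u/\theta$ is a Laurent polynomial with non-negative coefficients, and boundedness forces it to be constant. Every factor $X_v$ of $X_u$ is therefore a unit in the rational Laurent polynomial ring of $\Sigma$. By Lemma \ref{lem:unit}, all variables of $u$ belong to $\Sigma$. The expansion of $\bar u$ in $\Sigma$ then has a single term, so $u=u'$. This is a contradiction.
\end{proof}

\section{Finite Type with Arbitrary Frozen Variables}\label{sec:finite}
\subsection{Results}
From now on $\mcA$ has finite cluster type, and we use the seed and notation of \S\ref{sec:root}. The frozen rows of $\tB$ are arbitrary, and $B$ may be decomposable.

For $v\in\mcV$, define $\varphi_v\in\ZZ^{\mcV\cup\mcW}$ by
\[
\varphi_v(v')=\begin{cases}0&\text{if }v'\in\{x_1,\ldots,x_m\},\\ \max\{\langle\rho_v,\beta_{v'}\rangle,0\}&\text{otherwise.}\end{cases}
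\]
For $v=x(k,\ell)$, define a linear form $\bar\rho_v$ on $\ker\tB$ by
\[
\bar\rho_v(\kappa)=(-1)^\ell\kappa_k.
\]
A \emph{positive circuit} is an inclusion-minimal non-empty subset $S\subseteq\mcV$ admitting a relation $\sum_{v\in S}t_v\bar\rho_v=0$ with all $t_v>0$. This relation is unique up to scaling, and $\#S\leq\dim\ker\tB+1$.

\begin{theorem}\label{thm:finite}
Let $\mcA$ be any cluster algebra of finite cluster type.
\begin{enumerate}
\item\label{f:1} Every $\omega\in\RR^{\mcV\cup\mcW}$ can be written uniquely as
\[
\omega=\sum_{v\in\mcV}t_v\varphi_v+L_\eta\qquad\text{with}\qquad\sum_{v\in\mcV}t_v\rho_v=\tB^T\eta.
\]
The coefficients are $t_v=d_v(\omega)$ and $\eta_i=\omega(x_i)$.
\item\label{f:2} We have $\omega\in\mcC_\mcA$ if and only if all $t_v\geq0$. In that case $\omega=\omega_{\mu,\eta}$ for $\mu=\sum_vt_v\delta_{\rho_v}$.
\item\label{f:3} The lineality space of $\mcC_\mcA$ is $\{L_\eta\mid\tB^T\eta=0\}$. Its dimension is $\#\mcW+\dim\ker\tB$.
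\item\label{f:4} The rays of $\mcC_\mcA$ modulo lineality space are in bijection with the positive circuits. If $S$ is a positive circuit with relation $(t_v)_{v\in S}$, then the equation $\tB^T\eta=\sum_{v\in S}t_v\rho_v$ has a solution $\eta$, and the corresponding ray is generated by
\[
\omega_S=\sum_{v\in S}t_v\varphi_v+L_\eta.
\]
\end{enumerate}
\end{theorem}
\noindent The proof is given in \S\ref{sec:prooffinite}. The first sentence of part \eqref{f:2} recovers the inequalities of \cite[Corollary 5.3.2]{INT}, which we do not use.

\begin{remark}
The weight $v'\mapsto(x_k\|v')$ corresponds to $\eta=0$ and to the indicator vector $t$ of $\{x_k,T^{-1}x_k\}$, since the two vectors $\rho_v$ involved are $\pm\varpi_k^\vee$. So this weight of Ilten and So generates a ray exactly when some $\kappa\in\ker\tB$ has $\kappa_k\neq0$. Otherwise it is a sum of generators of two distinct rays.
\end{remark}

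\begin{example}
Take type $G_2$ without frozen variables, with $a_{12}=-1$ and $a_{21}=-3$. Order the cluster variables as $x(1,0),x(2,0),x(1,1),\ldots,x(2,3)$. Their $g$-vectors are
\[
(1,0),\ (0,1),\ (-1,3),\ (-1,2),\ (-2,3),\ (-1,1),\ (-1,0),\ (0,-1).
\]
Here $\ker\tB=0$, so the positive circuits are the singletons. We have
\[
\varphi_{x_1}=(0,0,1,1,2,1,1,0),\qquad\varphi_{x_2}=(0,0,0,1,3,2,3,1).
\]
Solving $B^T\eta=\rho_{x_k}$ gives $\eta=(0,-1/3)$ for $k=1$ and $\eta=(1,0)$ for $k=2$. The resulting rays are generated by
\[
(0,-1,0,1,3,2,3,1)\qquad\text{and}\qquad(1,0,-1,0,1,1,2,1).
\]
The other six rays are obtained by cyclic shifts through an even number of places.
\end{example}

\begin{remark}
For decomposable $B$, the description by circuits cannot be replaced by a short list. In type $A_1\times\cdots\times A_1$ we have $B=0$, the vectors $\rho_v$ are the $\pm\varpi_k^\vee$, and the image $E$ of $\tB^T$ can be any rational subspace of $\RR^n$. The face of $\mcC_\mcA$ on which $t_v=0$ for all final $v$ is isomorphic, modulo lineality space, to $E\cap\RR_{\geq0}^n$. Every pointed rational polyhedral cone has this form.
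\end{remark}

\subsection{Proof of Theorem \ref{thm:finite}}\label{sec:prooffinite}
The main step is to show that the $\varphi_v$ are dual to the $d_v$, up to a correction at the final variables.

\begin{proposition}\label{prop:dual}
For $v,v'\in\mcV$ we have $\varphi_v(v')=F_{v'}[\rho_v]$ and
\[
d_{v'}(\varphi_v)=\delta_{vv'}+\begin{cases}0&\text{if $v'$ is not final,}\\ \langle\rho_v,\alpha_j\rangle&\text{if }g_{v'}=-\varpi_j.\end{cases}
\]
\end{proposition}
\begin{proof}
If $v$ and $v'$ belong to different indecomposable components, all terms vanish. We may therefore assume that $B$ is indecomposable. If $v$ is final, then $\rho_v=-\varpi_k^\vee$ for some $k$. In this case $\varphi_v=0$ and $F_{v'}[\rho_v]=0$ for all $v'$, and both claims hold.

Now assume that $v$ is not final. Let $(i_1,\ldots,i_N)$ be the reduced word from \S\ref{sec:root}, and put
\[
w_q=s_{i_1}\cdots s_{i_q},\qquad\beta_q=w_{q-1}\alpha_{i_q}.
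\]
If $l=i_q$ is the $(\ell+1)$st occurrence of $l$, then $w_{q-1}=c^\ell s_1\cdots s_{l-1}$. Hence $v_q:=x(l,\ell)$ satisfies
\[
g_{v_q}=w_{q-1}\varpi_l,\qquad g_{Tv_q}=w_q\varpi_l,\qquad\rho_{v_q}=w_{q-1}\varpi_l^\vee,\qquad\beta_{Tv_q}=\beta_q.
\]
The $v_q$ are exactly the non-final variables, and the $Tv_q$ are exactly the non-initial ones.

Write $v=v_p$, $k=i_p$, and $r=\rho_v$. Let $f(\lambda)$ be the value $F_{v'}[r]$ for the cluster variable $v'$ with $g$-vector $\lambda$. Then $f\geq0$, since $F$-polynomials have constant term $1$. Set $x_1=\cdots=x_n=1$ in \eqref{eq:P1} and take support functions. With $l=i_q$, this gives
\begin{equation}\label{eq:rec}
f(w_{q-1}\varpi_l)+f(w_q\varpi_l)=\max\Bigl\{-\sum_{j\neq l}a_{jl}f(w_q\varpi_j),\ \langle r,\beta_q\rangle\Bigr\}.
\end{equation}
Note that $w_q\varpi_j=w_{q-1}\varpi_j$ for $j\neq l$. Regard $f$ as a weight that vanishes on $\mcW$. Then $d_{v_q}(f)$ is the maximum in \eqref{eq:rec} minus its first argument. We solve the recursion starting from $f(\varpi_j)=0$.

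\emph{Case $q<p$.} The word is reduced, so $w_{p-1}^{-1}\beta_q$ is a negative root. Hence $\langle r,\beta_q\rangle\leq0$. By induction, $f(w_q\varpi_j)=0$ for all $j$, and $d_{v_q}(f)=0$.

\emph{Case $q=p$.} Here $\langle r,\beta_p\rangle=1$. So $f(w_p\varpi_j)=\delta_{jk}$ and $d_{v_p}(f)=1$.

\emph{Case $q>p$.} Consider the linear function
\[
\Lambda(\lambda)=\langle r,c^{-1}\lambda-\lambda\rangle.
\]
It satisfies $\Lambda(w_q\varpi_{i_q})=\langle r,\beta_q\rangle$ for every $q$. We claim that
\begin{equation}\label{eq:linear}
f(w_q\varpi_j)=\Lambda(w_q\varpi_j)\qquad\text{for all $j$ and all }q\geq p.
\end{equation}
For $q=p$ and $j=k$, both sides equal $1$. For $q=p$ and $j\neq k$, the right side is the coefficient of $\alpha_k$ in $c'\varpi_j-\varpi_j$, where
\[
c'=w_{p-1}^{-1}c^{-1}w_{p-1}=s_{k-1}\cdots s_1s_n\cdots s_{k+1}s_k.
\]
This coefficient is zero, because $s_k$ fixes $\varpi_j$ and does not occur again in $c'$. So \eqref{eq:linear} holds for $q=p$.

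Suppose that $q>p$ and that \eqref{eq:linear} holds for $q-1$. The identity $s_l\varpi_l+\varpi_l=-\sum_{j\neq l}a_{jl}\varpi_j$ shows that the first argument of the maximum in \eqref{eq:rec} is
\[
\Lambda(w_{q-1}\varpi_l)+\Lambda(w_q\varpi_l)=f(w_{q-1}\varpi_l)+\langle r,\beta_q\rangle.
\]
Since $f\geq0$, this argument attains the maximum. Hence $d_{v_q}(f)=0$, and \eqref{eq:linear} holds for $q$.

We have shown that $f(g_{Tv_q})=0\geq\langle r,\beta_q\rangle$ for $q<p$, and that $f(g_{Tv_q})=\langle r,\beta_q\rangle\geq0$ for $q\geq p$. Thus $f=\varphi_v$, and the formula for $d_{v'}(\varphi_v)$ holds for all non-final $v'$.

Finally, put $\gamma_j=\varpi_j-c^{-1}\varpi_j=s_n\cdots s_{j+1}\alpha_j$. Taking $q=N$ in \eqref{eq:linear} gives $f(-\varpi_j)=\langle r,\gamma_j\rangle$ for every $j$. Telescoping gives
\[
\gamma_j+\sum_{i>j}a_{ij}\gamma_i=\alpha_j;
\]
this is \cite[Lemma 2.1]{YZ} applied to $c^{-1}$. If $g_{v'}=-\varpi_j$, we conclude from \eqref{eq:P2} that
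\[
d_{v'}(f)=f(-\varpi_j)+\sum_{i>j}a_{ij}f(-\varpi_i)=\langle r,\alpha_j\rangle.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:kernel}
A vector $\kappa$ lies in $\ker B$ if and only if
\begin{equation}\label{eq:kernel}
\sum_{j\neq i}a_{ij}\kappa_j=0\qquad\text{for all }i.
\end{equation}
For $v\in\mcV$, the restriction of $\rho_v$ to $\ker\tB$ is $\bar\rho_v$. Moreover, $\bar\rho_{Tv}=-\bar\rho_v$.
\end{lemma}
\begin{proof}
The non-zero entries in a row of $B$ all have the same sign. This gives the first claim.

Each equation in \eqref{eq:kernel} involves only coordinates in $I_+$ or only coordinates in $I_-$. So if $\kappa\in\ker B$, its parts $\kappa_+$ and $\kappa_-$ also lie in $\ker B$. For $\kappa\in\ker B$ we have $s_i\kappa=\kappa-2\kappa_i\alpha_i$. Write $c=c_+c_-$, where $c_\pm$ is the product of the commuting reflections $s_i$ with $i\in I_\pm$. Then
\[
c\kappa=c_+(\kappa_+-\kappa_-)=-\kappa.
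\]
Hence $\langle c^\ell\varpi_k^\vee,\kappa\rangle=(-1)^\ell\kappa_k$. Since $\ker\tB\subseteq\ker B$, the second claim follows.

The last claim is clear if $v$ is not final. If $v$ is final, then $\rho_v=-\rho_{Tv}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $H\subseteq\RR^\mcV\times\RR^m$ be the space of pairs $(t,\eta)$ with $\sum_vt_v\rho_v=\tB^T\eta$. Put
\[
\Psi(t,\eta)=\sum_vt_v\varphi_v+L_\eta.
\]
The $\rho_v$ span $\RR^n$, so $\dim H=\#\mcV+m-n=\#\mcV+\#\mcW$.

Let $(t,\eta)\in H$ and $\omega=\Psi(t,\eta)$. Since $\varphi_v(x_i)=0$ and $\tg_{x_i}=e_i$, we have $\omega(x_i)=\eta_i$. By Proposition \ref{prop:dual} and \eqref{eq:gmesh}, we have $d_{v'}(\omega)=t_{v'}$ if $v'$ is not final. If $g_{v'}=-\varpi_j$, the same two results give
\[
d_{v'}(\omega)=t_{v'}+\Bigl\langle\sum_vt_v\rho_v-\tB^T\eta,\ \alpha_j\Bigr\rangle=t_{v'}.
\]
Thus $\Psi:H\to\RR^{\mcV\cup\mcW}$ is injective, and it is bijective by the dimension count. This proves \eqref{f:1}.

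If $\omega\in\mcC_\mcA$, then $t_v=d_v(\omega)\geq0$ by \eqref{eq:necessary}. Conversely, if all $t_v\geq0$, then $\mu=\sum_vt_v\delta_{\rho_v}$ is a measure with $\int r\,d\mu=\tB^T\eta$. Proposition \ref{prop:dual} gives $\omega=\omega_{\mu,\eta}$, which lies in $\mcC_\mcA$ by Theorem \ref{thm:main}. This proves \eqref{f:2}.

The lineality space is therefore cut out by $t=0$. It is isomorphic to $\ker\tB^T$, which has dimension $m-n+\dim\ker\tB$. This proves \eqref{f:3}.

The image of $\tB^T$ is the annihilator of $\ker\tB$. By Lemma \ref{lem:kernel}, a vector $t$ extends to an element of $H$ if and only if $\sum_vt_v\bar\rho_v=0$. So $\omega\mapsto t$ identifies $\mcC_\mcA$ modulo lineality space with
\begin{equation}\label{eq:slice}
\Bigl\{t\in\RR_{\geq0}^\mcV\ \Big|\ \sum_vt_v\bar\rho_v=0\Bigr\}.
\end{equation}
The rays of the intersection of an orthant with a linear subspace are generated by its non-zero elements of minimal support. For \eqref{eq:slice} these supports are the positive circuits, which proves \eqref{f:4}.
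\end{proof}

\section{Indecomposable Types}\label{sec:types}
\subsection{Results}
Suppose now that $B$ is indecomposable, with Coxeter number $h$. The frozen variables are still arbitrary. By Theorem \ref{thm:finite}, listing the rays of $\mcC_\mcA$ amounts to listing the positive circuits. Put
\[
\mcV_0=\{v\in\mcV\mid\bar\rho_v=0\}.
\]
In this section, nodes of Dynkin diagrams are named by Bourbaki's numbering.

\begin{theorem}\label{thm:list}
Exactly one of the following holds.
\begin{enumerate}
\item\label{l:0} We have $\ker\tB=0$. The positive circuits are the singletons, and there are $\#\mcV$ rays. This is always the case in types $E_6$, $E_8$, $F_4$, $G_2$, and in types $A_n$, $B_n$, $C_n$ with $n$ even.
\item\label{l:1} The space $\ker\tB$ is spanned by one vector $\kappa$ with $s\geq1$ non-zero entries. The sets $\mcV^\pm=\{v\mid\pm\bar\rho_v(\kappa)>0\}$ both have $p=s(h+2)/4$ elements. The positive circuits are the singletons in $\mcV_0$ and the pairs with one element in each of $\mcV^+$ and $\mcV^-$. There are $\#\mcV+p(p-2)$ rays.
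\item\label{l:2} We have $\dim\ker\tB=2$, and $\mcA$ has type $D_n$ with $n$ even. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the forms $\kappa_{n-3},\kappa_{n-1},\kappa_n$ on $\ker\tB$, and put $\mcV_i^\pm=\{v\mid\bar\rho_v=\pm\epsilon_i\}$. The positive circuits are the singletons in $\mcV_0$, the pairs in $\mcV_i^+\times\mcV_i^-$ for $i=1,2,3$, and the triples in $\mcV_1^+\times\mcV_2^+\times\mcV_3^+$ and $\mcV_1^-\times\mcV_2^-\times\mcV_3^-$. The number of rays is
\[
n(n-1)+\frac{n^2(n-2)(3n-2)}{16}.
\]
\end{enumerate}
\end{theorem}

Table \ref{tab:one} records case \eqref{l:1} for the types with $\dim\ker B=1$. It applies whenever $\mcA$ does not have full rank, and in particular when there are no frozen variables.

\begin{table}[ht]
\begin{tabular}{llll}
\toprule
Type&Support of $\kappa$&$p$&Number of rays\\
\midrule
$A_n$, $n$ odd&odd nodes&$(n+1)(n+3)/8$&$n(n+3)/2+p(p-2)$\\
$B_n$, $C_n$, $n$ odd&odd nodes&$(n+1)^2/4$&$n(n+1)+p(p-2)$\\
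$D_n$, $n$ odd&$n-1,\ n$&$n$&$2n(n-1)$\\
$E_7$&$2,5,7$&$15$&$265$\\
\bottomrule
\end{tabular}
\caption{Rays of $\mcC_\mcA$ when $\ker\tB=\ker B$ is a line}\label{tab:one}
\end{table}

Our last statement is a converse, for indecomposable $B$, to the simpliciality result of \cite[Corollary 5.3.2]{INT}.

\begin{corollary}\label{cor:simplicial}
The cone $\mcC_\mcA$ is simplicial modulo lineality space if and only if $\mcA$ has full rank or has type $A_1$.
\end{corollary}

\begin{remark}
The generators built from two odd diagonals in \cite[\S6]{IS} account for positive circuits with two elements. For $D_n$ with $n$ even and no frozen variables, our count agrees with the list in \cite[Theorem 6.1.4]{IS}, provided the diagonals in its last two items are taken to have length at most $n-2$.
\end{remark}

\subsection{Proofs of Theorem \ref{thm:list} and Corollary \ref{cor:simplicial}}
\begin{proof}[Proof of Theorem \ref{thm:list}]
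We solve \eqref{eq:kernel} by working inward from the leaves of the Dynkin diagram.

Suppose the diagram is a path. The coordinates at even nodes vanish, and those at odd nodes are non-zero multiples of $\kappa_1$. The equation at the last node forces $\kappa_1=0$ if $n$ is even, and imposes nothing new if $n$ is odd. This covers $A_n$, $B_n$, $C_n$, $F_4$, and $G_2$.

In types $E_6$ and $E_8$ the only solution is zero. In type $E_7$ the solutions are the multiples of $\alpha_2-\alpha_5+\alpha_7$. In type $D_n$ with $n$ odd they are the multiples of $\alpha_{n-1}-\alpha_n$. In type $D_n$ with $n$ even they form the plane
\begin{gather*}
\kappa_2=\kappa_4=\cdots=\kappa_{n-2}=0,\qquad\kappa_1=-\kappa_3=\cdots=\pm\kappa_{n-3},\\
\kappa_{n-3}+\kappa_{n-1}+\kappa_n=0.
\end{gather*}
Since $\ker\tB\subseteq\ker B$, the three cases are exhaustive, and case \eqref{l:0} is immediate.

In the other two cases the type is not $A_n$ with $n$ even. So each node $k$ carries exactly $h/2+1$ cluster variables $x(k,\ell)$. By Lemma \ref{lem:kernel}, the permutation $T$ negates $\bar\rho_v$.

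In case \eqref{l:1}, the set $\mcV^+\cup\mcV^-$ thus has $s(h/2+1)=2p$ elements, and $T$ exchanges its two parts. A minimal positive relation among real numbers involves either a single zero or two numbers of opposite signs. This gives the stated circuits, of which there are $\#\mcV-2p+p^2$.

In case \eqref{l:2} we have $\ker\tB=\ker B$ and $h/2+1=n$. The non-zero forms $\bar\rho_v$ are the $\pm\epsilon_i$, and the only relation among the $\epsilon_i$ is $\epsilon_1+\epsilon_2+\epsilon_3=0$. A positive circuit containing no zero form and no pair of opposite forms must therefore use all three $\epsilon_i$ with the same sign. This gives the stated circuits. Counting nodes, we find
\[
\#\mcV_0=\frac{n(n-2)}2,\qquad\#\mcV_1^\pm=\frac{n(n-2)}4,\qquad\#\mcV_2^\pm=\#\mcV_3^\pm=\frac n2.
\]
The number of positive circuits is therefore
\[
\frac{n(n-2)}2+\frac{n^2(n-2)^2}{16}+\frac{n^2}2+\frac{n^3(n-2)}8,
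\]
which simplifies to the stated formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simplicial}]
Since $\bar\rho_{Tv}=-\bar\rho_v$, the cone \eqref{eq:slice} contains the vector $(1,\ldots,1)$. The $\bar\rho_v$ span the dual of $\ker\tB$, so this cone has dimension $\#\mcV-\dim\ker\tB$. It is simplicial exactly when the number of rays equals this dimension.

In case \eqref{l:0} of Theorem \ref{thm:list}, the two numbers agree. In case \eqref{l:1}, the number of rays exceeds the dimension by $(p-1)^2$, and $p=s(h+2)/4$ equals $1$ exactly in type $A_1$. In case \eqref{l:2}, the excess is
\[
\frac{n^2(n-2)(3n-2)}{16}-(n-2),
\]
which is positive for $n\geq4$.
\end{proof}

\end{document}
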